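\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark} \newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\title[Involutions and Lagrangian subbundles]{Multiplicative Higgs bundles, involutions and Lagrangian subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gallego and Garc\'ia-Prada showed that an involution of a reductive group $G$ induces a symplectic and an antisymplectic involution of the moduli space of multiplicative $G$-Higgs bundles on a Calabi--Yau curve. We give a short proof. The symplectic form is determined by two Lagrangian subbundles of the sum of two copies of the adjoint bundle, and inverting the Higgs field exchanges the two copies. We also give an elementary proof of their description of the fixed points.
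\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multiplicative Higgs bundles}
Throughout, $G$ is a reductive group and $X$ is a smooth connected curve, both over an algebraically closed field $k$ of characteristic zero. A \emph{multiplicative $G$-Higgs bundle} consists of a principal $G$-bundle $E$ on $X$ and an automorphism $\varphi$ of $E$ defined away from a finite set. Hurtubise and Markman \cite{HM} proved that, on an elliptic curve, the simple pairs $(E,\varphi)$ with prescribed singularities form a smooth moduli space $\Mm$ with a symplectic form $\Omega$. Elliott and Pestun \cite{EP} discuss the other two Calabi--Yau curves, $\mathbb{A}^1$ and $\mathbb{G}_m$, and treat the first in detail.

\subsection{Involutions and the symplectic form}
An involution $\theta$ of $G$ and a sign $\eps=\pm1$ define a map $\iota_\eps(E,\varphi)=(\theta(E),\theta(\varphi)^\eps)$. The main theorem of Gallego and Garc\'ia-Prada on these maps \cite[Theorem 4.12]{GGP} states that
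\[
\iota_\eps^*\Omega=\eps\,\Omega,
\]
and hence that the fixed locus of $\iota_+$ is symplectic and that of $\iota_-$ is Lagrangian. A companion result \cite[Theorem 4.6]{GGP} describes the fixed points by reductions of structure group. We reprove both, as Theorems \ref{symplectic} and \ref{fixed}. The part of \cite{GGP} on embeddings of symmetric varieties is independent of them and is not discussed here.

The proof of the first result in \cite{GGP} describes the tangent and cotangent spaces by \v{C}ech cocycles, writes out Serre duality in those terms, and carries the involution through the chain map $\Psi$ that defines $\Omega$. This map treats left and right multiplication differently, whereas inversion exchanges them, so a complete computation also needs a homotopy (Remark \ref{comparison}).

We use instead a description of $\Omega$ in which left and right play the same role. Let $V$ be the adjoint bundle of $E$, with its invariant form $\kappa$, and give $V\oplus V$ the form $q=\kappa\oplus(-\kappa)$. The diagonal and the graph of $\Ad_\varphi$ are Lagrangian subbundles. The form $\Omega$ depends only on these two subbundles and on $q$, and it scales with $q$. Now $\iota_+$ changes none of these data, while $\iota_-$ exchanges the two copies of $V$ and so turns $q$ into $-q$. No formula for the duality pairing and no homotopy are required.

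The proof of the second result in \cite{GGP} uses the cohomological classification of involutions and, twice, Richardson's finiteness theorem for twisted conjugacy classes. We need neither. We normalize the isomorphism between a pair and its image so that it fixes one point of $E$. It is then an involution, and its fixed locus is the desired reduction.

Several of the ideas have antecedents. The presentation of the variations of $\varphi$ as a quotient of $V\oplus V$ is in \cite{HM}. The form $\kappa\oplus(-\kappa)$ underlies the Cartan--Dirac structure on $G$, whose behaviour under inversion is described by Alekseev, Bursztyn and Meinrenken \cite{ABM}. Section \ref{pairs} is the linear algebra behind the Lagrangian intersection theorem of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. That theorem is applied to related moduli spaces on elliptic curves in \cite[\S6]{FMP}, and an origin of $\Omega$ in derived symplectic geometry is anticipated in \cite{EP}. Twisted automorphisms were used to find fixed points of Higgs moduli spaces by Garc\'ia-Prada and Ramanan \cite{GPR}. See also Gallego's thesis \cite{Gal} for the relation with monopoles, and Chen and Yi \cite[\S5.2]{CY} for analogous Lagrangian fixed loci in affine Grassmannian slices.

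None of these results enters our proofs, apart from the background that Theorem \ref{symplectic} presupposes. As in \cite{GGP}, we take as given that $\Mm$ exists and is smooth, and that the form of \cite{HM}, whose definition we recall, is symplectic.

\subsection{Outline of the paper}
Section \ref{involutions} contains two elementary lemmas on involutions. In Section \ref{points} we define the maps $\iota_\eps$ and find their fixed points over an arbitrary curve. Section \ref{form} proves the main theorem. It uses only Lemma \ref{smooth} and the definitions of Section \ref{moduli}.

\subsection{Some notations}
An involution is an automorphism whose square is the identity; it may be trivial. We put $\Int_g(h)=ghg^{-1}$, and write $\Out_2(G)$ for the set of classes in $\Out(G)$ of involutions of $G$. For an involution $\theta$, we let $G^\theta$ be its fixed subgroup and $S^\theta=\{s\in G:s\theta(s)=1\}$. The \emph{$\theta$-twisted class} of $s$ is $\{gs\theta(g)^{-1}:g\in G\}$. Groups act on principal bundles on the right. We write $k[\delta]$ for the dual numbers. Two-term complexes lie in degrees $0$ and $1$.

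\section{Involutions of varieties and of principal bundles}\label{involutions}

\subsection{Fixed loci}
The following fact is classical.

\begin{lemma}\label{smooth}
Let $\sigma$ be an involution of a smooth variety or algebraic space $Z$ over $k$. Then the fixed locus $Z^\sigma$ is smooth, and $T_p(Z^\sigma)=(T_pZ)^\sigma$ at each fixed point $p$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the completed local ring at $p$. Using the projectors $(1\pm\sigma)/2$, lift an eigenbasis of $\mathfrak m/\mathfrak m^2$ to eigenvectors in $\mathfrak m$. These are formal coordinates, and $Z^\sigma$ is cut out by those of eigenvalue $-1$.
\end{proof}

\subsection{Twisted automorphisms}
Let $E$ be a $G$-bundle on a smooth connected curve $Y$, and let $\alpha\in\Aut(G)$. An automorphism $\psi$ of the variety $E$ over $Y$ is \emph{$\alpha$-twisted} if $\psi(eg)=\psi(e)\alpha(g)$. The twist $\alpha$ is determined by $\psi$, and twists multiply under composition. For example, the right translation $\rho_r(e)=er$ is $\Int_r^{-1}$-twisted. We define $f_\psi:E\to G$ by $\psi(e)=ef_\psi(e)$.

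Let $\theta$ be an involution of $G$. A reduction $E_\theta\subset E$ to $G^\theta$ is the fixed locus of the $\theta$-twisted involution $eg\mapsto e\theta(g)$, for $e\in E_\theta$ and $g\in G$. The next lemma gives the converse (compare \cite[Proposition 3.9]{GPR}).

\begin{lemma}\label{twisted}
Let $\sigma$ be a $\theta$-twisted involution of $E$. The values of $f_\sigma$ form a single $\theta$-twisted class in $S^\theta$. If $\sigma$ has a fixed point, then $E^\sigma$ is a reduction of $E$ to $G^\theta$.
\end{lemma}

\begin{proof}
Put $f=f_\sigma$. From $\sigma^2=\id$ we get $f(E)\subset S^\theta$. Since $f(eg)=g^{-1}f(e)\theta(g)$, each fibre of $E$ is mapped onto one twisted class.

If $s$ is a value of $f$, then $f^{-1}(s)$ is the fixed locus of $\rho_s^{-1}\sigma$, which is an involution over $Y$ because $s\theta(s)=1$. Averaging a tangent vector at a fixed point under this involution does not change its image in $TY$. So, by Lemma \ref{smooth}, the map $f^{-1}(s)\to Y$ is smooth, and its image is open. Any two nonempty open subsets of $Y$ meet. Hence any two values of $f$ are taken on a common fibre, and lie in the same class.

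If $1$ is a value of $f$, it follows that $E^\sigma=f^{-1}(1)\to Y$ is smooth and surjective. For $e\in E^\sigma$ we have $eg\in E^\sigma$ exactly when $g\in G^\theta$, so $E^\sigma$ is a $G^\theta$-bundle.
\end{proof}

\section{Multiplicative Higgs bundles and fixed points}\label{points}

\subsection{The moduli space and its involutions}\label{moduli}
Fix a finite set $D\subset X$ and a cocharacter $\lambda_x$ of $G$ for each $x\in D$, and put $X'=X\setminus D$. We consider pairs $(E,\varphi)$, with $E$ a $G$-bundle on $X$ and $\varphi$ an automorphism of $E|_{X'}$, of the following \emph{singularity type}: in a formal coordinate $z$ and a formal trivialization at $x\in D$,
\[
\varphi\in G(k[[z]])\,z^{\lambda_x}\,G(k[[z]]).
\]
A pair is \emph{simple} if each of its automorphisms is translation by a central element. We write $\Mm$ for the moduli space of simple pairs of the given type.

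Let $\theta$ be an involution of $G$. The bundle $\theta(E)$ is the variety $E$ with the new action $(e,g)\mapsto e\theta(g)$, and $\theta(\varphi)$ is the same map as $\varphi$. Thus
\[
\iota^\theta_\eps(E,\varphi)=(\theta(E),\varphi^\eps),\qquad \eps=\pm1 .
\]
We assume that each $\eps\theta(\lambda_x)$ is conjugate to $\lambda_x$. This says that the singularity type is preserved, so that $\iota^\theta_\eps$ is an involution of $\Mm$. If $\theta'=\Int_r\circ\theta$, then $\rho_r^{-1}:\theta(E)\to\theta'(E)$ is an isomorphism commuting with $\varphi$. So the involution depends only on the class $a\in\Out_2(G)$ of $\theta$, and we also denote it by $\iota^a_\eps$.

\subsection{The fixed points}

\begin{defn}
A reduction $E_\theta\subset E$ to $G^\theta$ is \emph{$\eps$-compatible} with $\varphi$ if $\theta(f_\varphi)=f_\varphi^{\,\eps}$ on $E_\theta|_{X'}$. In other words, $f_\varphi$ maps $E_\theta|_{X'}$ into $G^\theta$ if $\eps=1$, and into $S^\theta$ if $\eps=-1$.
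\end{defn}

If $\sigma$ is the $\theta$-twisted involution fixing $E_\theta$, compatibility is equivalent to
\begin{equation}\label{compatible}
\sigma\varphi=\varphi^\eps\sigma .
\end{equation}
Indeed, both sides are $\theta$-twisted, and at $e\in E_\theta|_{X'}$ their values are $e\,\theta(f_\varphi(e))$ and $e\,f_\varphi(e)^\eps$.

\begin{thm}[Gallego--Garc\'ia-Prada]\label{fixed}
Let $(E,\varphi)$ be simple and let $a\in\Out_2(G)$. Then $(E,\varphi)\cong\iota^a_\eps(E,\varphi)$ if and only if $E$ has an $\eps$-compatible reduction $E_\theta$ to $G^\theta$, for some involution $\theta$ of class $a$. This $\theta$ is unique up to conjugation by $\Int(G)$. When $\eps=-1$, the values of $f_\varphi$ on $E_\theta|_{X'}$ lie in a single $\theta$-twisted class in $S^\theta$.
\end{thm}

\begin{proof}
Simplicity enters through the following observation.
\begin{itemize}
\item[$(*)$] If $\beta$ is an automorphism of $E$ with inner twist that commutes with $\varphi$ and fixes a point, then $\beta=\id$.
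\end{itemize}
Indeed, if the twist is $\Int_r$, then $\rho_r\beta$ is an automorphism of $(E,\varphi)$, hence a right translation. So $\beta$ is a right translation with a fixed point.

Let $\theta_0$ be an involution of class $a$. An isomorphism $(E,\varphi)\to\iota^{\theta_0}_\eps(E,\varphi)$ is a $\theta_0$-twisted automorphism $\psi$ with $\psi\varphi=\varphi^\eps\psi$. Thus \eqref{compatible} gives the ``if'' part. Conversely, given $\psi$, choose any $e\in E$ and put $r=f_\psi(e)$. Then $\sigma=\rho_r^{-1}\psi$ fixes $e$, satisfies \eqref{compatible}, and has twist $\theta=\Int_r\circ\theta_0$. By $(*)$ we have $\sigma^2=\id$, and therefore $\theta^2=\id$. By Lemma \ref{twisted}, $E_\theta=E^\sigma$ is the required reduction.

Let $\sigma'$ be the involution of another compatible reduction, with twist $\theta'$ of class $a$. Some conjugate $\rho_g\sigma'\rho_g^{-1}$ fixes $e$. Applying $(*)$ to its product with $\sigma^{-1}$ shows that it equals $\sigma$. Hence $\theta=\Int_g^{-1}\circ\theta'\circ\Int_g$.

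Finally, if $\eps=-1$, then $\varphi\sigma$ is a $\theta$-twisted involution of $E|_{X'}$ by \eqref{compatible}, and $f_{\varphi\sigma}=f_\varphi$ on $E_\theta|_{X'}$. The last assertion is Lemma \ref{twisted} for $\varphi\sigma$.
\end{proof}

\begin{rmk}
Uniqueness has to refer to compatible reductions, since a trivial bundle reduces to every subgroup. The twisted class of $1$ is the symmetric variety $G/G^\theta$, and the pairs with values in it are the multiplicative $(G,\theta)$-Higgs bundles of \cite{GGP}.
\end{rmk}

\section{Lagrangian subbundles and the symplectic structure}\label{form}

Let $X$ now be a Calabi--Yau curve, with a fixed trivialization of its canonical bundle. Let $\theta$ be any involution of $G$. As in \cite{GGP}, the form $\Omega$ is built from a nondegenerate symmetric form $\kappa$ on $\g$ that is invariant under $G$ and $\theta$. An example is the trace form of the sum of a faithful representation and its twist by $\theta$.

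\begin{thm}[Gallego--Garc\'ia-Prada]\label{symplectic}
We have
\[
(\iota^\theta_\eps)^*\Omega=\eps\,\Omega .
\]
The fixed locus of $\iota^\theta_+$ is an algebraic symplectic submanifold of $\Mm$, and the fixed locus of $\iota^\theta_-$ is an algebraic Lagrangian submanifold.
\end{thm}

We write the proof for an elliptic curve. On an affine curve the definition of $\Omega$ needs conditions at infinity. These change only the bundle $V$ below, as we explain in Section \ref{affine}.

\subsection{Pairs of Lagrangian subbundles}\label{pairs}
Consider an integral projective curve with invertible dualizing sheaf $K$, and write ${}^*$ for $\mathcal{H}om(-,K)$. For a complex of vector bundles $C=[C^0\to C^1]$, let $C^*=[C^{1*}\to C^{0*}]$ be its transpose. Serre duality says that cup product, evaluation and the trace $H^1(K)\cong k$ give a perfect pairing $\langle\ ,\ \rangle:\HH^1(C)\times\HH^1(C^*)\to k$.

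Let $W$ be a vector bundle with a nondegenerate symmetric form $q:W\otimes W\to K$. Let $\Delta,\Gamma\subset W$ be Lagrangian subbundles, that is, isotropic subbundles of half the rank. There are natural projections
\[
C=[\Delta\to W/\Gamma]\ \xleftarrow{\ \pi\ }\ N=[\Delta\oplus\Gamma\xrightarrow{+}W]\ \xrightarrow{\ \pi'\ }\ C'=[\Gamma\to W/\Delta].
\]
Their kernels are $[\Gamma\xrightarrow{\id}\Gamma]$ and $[\Delta\xrightarrow{\id}\Delta]$, so both induce isomorphisms on $\HH^1$. The form $q$ identifies $C'$ with $C^*$. Writing $\langle\ ,\ \rangle_q$ for the resulting pairing, we define
\[
\Omega_q(\xi,\eta)=\langle\xi,\pi'\pi^{-1}\eta\rangle_q,\qquad \xi,\eta\in\HH^1(C).
\]

\begin{lemma}\label{scaling}
Let $\tau:(W,\Delta,\Gamma)\to(W_1,\Delta_1,\Gamma_1)$ be an isomorphism between two such triples, with $\tau^*q_1=c\,q$ for a constant $c$. Then $\tau^*\Omega_{q_1}=c\,\Omega_q$.
\end{lemma}

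\begin{proof}
The maps $\pi$ and $\pi'$ do not involve $q$ and commute with $\tau$. The pairing is cup product followed by $q$ and the trace, so $\tau$ multiplies it by $c$.
\end{proof}

\subsection{The Hurtubise--Markman form}\label{HMform}
We recall the definition from \cite[\S4]{HM}; see also \cite[\S4.5]{GGP}. Other sign conventions change $\Omega$ by an overall sign, which does not affect the theorem.

Let $V=E(\g)$ be the sheaf of invariant vertical vector fields on $E$. A local section $u$ defines an automorphism $1+\delta u$ of $E\times\Spec k[\delta]$, and $\kappa$ identifies $V$ with $V^*$. Put $W=V\oplus V$ and
\[
\Gamma_\varphi=\{(u,v)\in W:\ u=\Ad_\varphi v\text{ on }X'\}.
\]
This subsheaf is saturated, so it is a subbundle, of the same rank as $V$.

A singularity type is an orbit under left and right multiplication. So the first-order variations of $\varphi$ that preserve it are locally of the form
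\begin{equation}\label{variation}
(1+\delta u)\,\varphi\,(1-\delta v),\qquad (u,v)\in W .
\end{equation}
Such a variation is trivial exactly when $(u,v)\in\Gamma_\varphi$. The sheaf of variations, denoted $\mathrm{ad}(E,\varphi)$ in the references, is therefore $A=W/\Gamma_\varphi$. We write $[u,v]$ for the class of $(u,v)$. Right and left multiplication by $\varphi$ are the maps
\[
R,L:V\to A,\qquad R(u)=[u,0],\quad L(v)=[0,-v].
\]

A tangent vector to $\Mm$ at $(E,\varphi)$ is given, on an affine cover, by gluing maps $1+\delta s_{ij}$ and local variations $t_i$ of $\varphi$ with $t_i-t_j=(R-L)s_{ij}$. In this way the tangent space is $\HH^1$ of the complex $[V\xrightarrow{R-L}A]$. Hurtubise and Markman consider the chain map
\[
\Psi=(-R^*,L):\ [A^*\xrightarrow{R^*-L^*}V]\longrightarrow[V\xrightarrow{R-L}A].
\]
It induces an isomorphism on $\HH^1$, as the next proof also shows, and their form is $\Omega(\xi,\eta)=\langle\xi,\Psi^{-1}\eta\rangle$.

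Now give $W$ the form
\[
q\big((u,v),(u',v')\big)=\kappa(u,u')-\kappa(v,v').
\]
The diagonal $\Delta\cong V$ is Lagrangian, and so is $\Gamma_\varphi$, because $\Ad_\varphi$ preserves $\kappa$.

\begin{lemma}\label{identification}
At $(E,\varphi)$, the form $\Omega$ is the form $\Omega_q$ of the triple $(W,\Delta,\Gamma_\varphi)$.
\end{lemma}

\begin{proof}
Since $(R-L)u=[u,u]$, the tangent complex is $C$. Its transpose is $C'$, where $q$ identifies $A^*$ with $\Gamma_\varphi$, and $W/\Delta$ with $V$ by $(u,v)\mapsto u-v$. In these terms $R^*(u,v)=u$. Define $j:C'\to N$ by
\[
j^0(u,v)=\big(-(u,u),\,(u,v)\big),\qquad j^1(w)=(0,-w).
\]
This is a chain map, as both composites send $(u,v)$ to $(0,v-u)$. It satisfies $\pi'j=\id$ and $\pi j=\Psi$. Hence $\Psi^{-1}=\pi'\pi^{-1}$ on $\HH^1$.
\end{proof}

\subsection{The action of the involutions}\label{proof}

\begin{proof}[Proof of Theorem \ref{symplectic}]
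Write $\iota=\iota^\theta_\eps$. Let $\tau_+$ be the identity of $W$, and let $\tau_-(u,v)=(v,u)$.

The bundles $E$ and $\theta(E)$ have the same invariant vertical vector fields, and $\kappa$ gives the same form on them because it is $\theta$-invariant. So the pair $\iota(E,\varphi)=(\theta(E),\varphi^\eps)$ has the same $W$, $q$ and $\Delta$ as $(E,\varphi)$, and its second subbundle is $\Gamma_{\varphi^\eps}=\tau_\eps(\Gamma_\varphi)$.

On a first-order deformation, $\iota$ keeps the gluing maps and raises the fields \eqref{variation} to the power $\eps$. Since $\tau_\eps$ is the identity on $\Delta$ and
\[
\big((1+\delta u)\,\varphi\,(1-\delta v)\big)^{-1}=(1+\delta v)\,\varphi^{-1}\,(1-\delta u),
\]
the differential of $\iota$ is the map induced by $\tau_\eps$. But $\tau_\eps^*q=\eps q$, so Lemmas \ref{scaling} and \ref{identification} give $\iota^*\Omega=\eps\,\Omega$.

At a fixed point, split the tangent space into the eigenspaces $T^+\oplus T^-$ of $\iota$. By Lemma \ref{smooth}, the fixed locus is smooth with tangent space $T^+$. If $\eps=1$, the two summands are orthogonal, so $\Omega$ is nondegenerate on $T^+$. If $\eps=-1$, both are isotropic, and being complementary they are Lagrangian.
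\end{proof}

\begin{rmk}\label{comparison}
In \cite[\S4.5]{GGP}, variations are written as $\varphi(1+\delta t)$ and inversion is taken to act by $t\mapsto-t$. In that trivialization it acts by $t\mapsto-\Ad_\varphi t$. Keeping track of this factor exchanges $L$ and $R$ in $\Psi$, and one returns to $\Psi$ by the homotopy of \cite[Remark 4.6]{HM}. The issue does not arise above, because $\pi$ and $\pi'$ involve no choice between left and right.
\end{rmk}

\subsection{Affine Calabi--Yau curves}\label{affine}
If $X$ is $\mathbb{A}^1$ or $\mathbb{G}_m$, then $H^1(X,K_X)=0$, and $\Omega$ has to be defined on a compactification. The choice is left implicit in \cite{GGP}. We allow any integral projective curve $\bar X\supset X$ with an effective Cartier divisor $F$, supported outside $X$, such that $K\cong\OO_{\bar X}(-2F)$. This includes $\mathbb{P}^1$ with $F=\infty$, which is the framed setting of \cite{EP}. It also includes the cuspidal and nodal cubics with $F=0$, proposed in \cite[\S1]{HM}, whose smooth loci are $\mathbb{A}^1$ and $\mathbb{G}_m$.

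The pairs now live on $\bar X$, with $\varphi$ regular outside $D$. If $F\neq0$, they also carry a trivialization of $E|_F$ in which $\varphi|_F$ has a prescribed value $g_\infty$. The map $\iota^\theta_\eps$ keeps the trivializing section, so it acts on the moduli space when $\theta(g_\infty)^\eps=g_\infty$.

The infinitesimal automorphisms of $E$ that respect the trivialization form the bundle $V=E(\g)(-F)$. On it, $\kappa$ is a nondegenerate form with values in $\OO_{\bar X}(-2F)\cong K$, so again $V\cong V^*$. Near $\bar X\setminus X$ the sheaf $\Gamma_\varphi$ is the graph of an automorphism of $V$, so it is still a subbundle, and \eqref{variation} gives exactly the variations that vanish on $F$. With this $V$, Section \ref{HMform} describes the tangent space and defines $\Omega$, and Lemma \ref{identification} and the proof in Section \ref{proof} apply without change.

\begin{thebibliography}{9}

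\bibitem{ABM}
A. Alekseev, H. Bursztyn and E. Meinrenken, \emph{Pure spinors on Lie groups}, Ast\'erisque \textbf{327} (2009), 131--199; arXiv:0709.1452.

\bibitem{CY}
T.-H. Chen and L. Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases} (2026), arXiv:2609.39079.

\bibitem{EP}
C. Elliott and V. Pestun, \emph{Multiplicative Hitchin systems and supersymmetric gauge theory}, Selecta Math. (N.S.) \textbf{25} (2019); arXiv:1812.05516.

\bibitem{FMP}
M. Finkelberg, M. Matviichuk and A. Polishchuk, \emph{Elliptic zastava} (2020), arXiv:2011.11220.

\bibitem{Gal}
G. Gallego, \emph{Multiplicative Higgs bundles, monopoles and involutions}, PhD thesis, Universidad Complutense de Madrid, 2023.

\bibitem{GGP}
G. Gallego and O. Garc\'ia-Prada, \emph{Multiplicative Higgs bundles and involutions}, Adv. Math. \textbf{451} (2024); arXiv:2304.02553. Numbering follows the arXiv version.

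\bibitem{GPR}
O. Garc\'ia-Prada and S. Ramanan, \emph{Involutions and higher order automorphisms of Higgs bundle moduli spaces}, Proc. Lond. Math. Soc. \textbf{119} (2019), 681--732; arXiv:1605.05143.

\bibitem{HM}
J. C. Hurtubise and E. Markman, \emph{Elliptic Sklyanin integrable systems for arbitrary reductive groups}, Adv. Theor. Math. Phys. \textbf{6} (2002), 873--978; arXiv:math/0203031.

\bibitem{PTVV}
T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 271--328.

\end{thebibliography}
\end{document}
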